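# Strongly regular graphs containing a large divisible design graph

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gavrilyuk and Kabanov determined the parameters of a primitive strongly regular graph in which deleting a Hoffman coclique leaves a proper divisible design graph. We remove every structural hypothesis on the deleted set $C$. If $C$ contains at most a quarter of the vertices, then, apart from exactly two parameter sets, $\lambda=\mu$ and vertices in the same class have the same neighbours in $C$. With "a third" in place of "a quarter" there are finitely many exceptions. The Gavrilyuk–Kabanov formula becomes the case $d=0$ of a formula with one more parameter. We also construct infinite families of coclique decompositions whose least eigenvalue is not the negative of a prime power, including the smallest case they left open.

## 1. Introduction

Throughout, $\Gamma$ is a primitive strongly regular graph with parameters $(v,k,\lambda,\mu)$ and eigenvalues $k>r>-t$.

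A *divisible design graph* (DDG) with parameters $(V,K,\lambda_1,\lambda_2;m,n)$ is a $K$-regular graph whose $V=mn$ vertices are split into $m$ classes of size $n$, so that two distinct vertices have $\lambda_1$ common neighbours if they lie in the same class and $\lambda_2$ otherwise [6]. It is *proper* if $m,n\ge2$ and $\lambda_1\ne\lambda_2$.

### Previous results

The main theorem of Gavrilyuk and Kabanov [3] states that if $C$ is a Hoffman coclique (a coclique of size $vt/(k+t)$) and $\Gamma-C$ is a proper DDG, then

$$v=\frac{t(n^2-1)}{n-t},\qquad k=tn,\qquad \lambda=\mu=t(n-t).\tag{1}$$

They deduce that if $t$ is a prime power, then $t\mid n$ and $\Gamma$ has the parameters of the complement of a symplectic graph, as in Kabanov's construction [12]. They knew no example in which $t$ is not a prime power. Their smallest open case is $(143,72,36,36)$.

The sequel [4] treats the case where $C$ is a Delsarte clique. To my knowledge, [3] and [4] are the strongest classification results in this direction. In both settings the structure of $C$ determines the spectrum of $\Gamma-C$. More recent work [10, 13] constructs DDGs from affine designs.

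### New results

Let $C$ be an **arbitrary** nonempty set of vertices such that $\Delta=\Gamma-C$ is a proper DDG. Call $(\Gamma,C)$ *standard* if $\lambda=\mu$ and any two vertices in the same class of $\Delta$ have the same neighbours in $C$.

**Theorem 1.**

**(a)** If $|C|\le v/4$, then $(\Gamma,C)$ is standard, unless $C$ is a clique and the parameters are in the following table. Both exceptions occur.

| $\Gamma$ | $\Delta$ |
|---|---|
| $(25,8,3,2)$ | $(20,7,3,2;4,5)$ |
| $(64,45,32,30)$ | $(48,35,26,25;3,16)$ |

**(b)** If $|C|\le v/3$ and $(\Gamma,C)$ is not standard, then $r,t\le28$. In particular, there are only finitely many such $\Gamma$.

**(c)** If $C$ is a coclique of any size, then $(\Gamma,C)$ is standard, unless $\Gamma$ is the $3\times3$ grid and $\Delta$ is a hexagon.

In (a) and (b) the graph induced on $C$ is not even assumed to be regular.

**Theorem 2.** Let $(\Gamma,C)$ be standard and put $e=k-K$. Then $K-\lambda_1=k-\lambda=t^2$ and $|C|\ge m$.

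Equality $|C|=m$ holds if and only if the graph induced on $C$ is regular, of degree $d$ say, and any two of its vertices have the same number of common neighbours in $C$. In that case $e=d\pm t$ and

$$k=ne+d,\qquad \lambda=\mu=ne+d-t^2,\qquad v=\frac{(n+1)\,e\,\big((n-1)e+2d\big)}{ne+d-t^2}.\tag{2}$$

Theorems 1(c) and 2 with $d=0$ give (1). They also correct the June 2023 arXiv text of [3]. Deleting a diagonal from the $3\times3$ grid leaves a hexagon, which is a proper DDG with parameters $(6,2,1,0;2,3)$, although $\lambda\ne\mu$.

A Delsarte clique has size $(k+t)/t<v/t$, so Theorem 1(a) also covers the setting of [4] whenever $t\ge4$. The two exceptions in (a) have $C$ a Delsarte clique, and I claim no novelty for these examples themselves.

**Theorem 3.**

**(a)** If a Hadamard matrix of order $2t\ge4$ exists, then some graph with parameters (1) and $n=2t$ decomposes into a Hoffman coclique and a proper DDG. For $t=6$ this gives $(143,72,36,36)$.

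**(b)** Let $q$ be an odd prime power and $h\ge2$, and suppose that $x=(q^h-1)/(q-1)$ is a prime power. For all integers $D,l$ with $1\le l\le D/2$ there is a standard pair $(\Gamma,C)$ with

$$v=q^h\,\frac{x^{2D}-1}{x-1},\qquad k=q^{h-1}x^{2D-1},\qquad \lambda=\mu=q^{h-2}x^{2D-2}(x-1),$$

$$t=q^{h-1}x^{D-1},\qquad n=x^{2l},\qquad |C|=q^h\,\frac{x^{2D-2l}-1}{x-1}.$$

If $D=2l$, then $C$ is a Hoffman coclique and $t\nmid n$.

For example, $(q,h,D)=(3,2,2)$ decomposes a $(765,192,48,48)$ graph into a $45$-coclique and a DDG with parameters $(720,180,36,45;45,16)$. Thus the conclusion $t\mid n$ of [3] fails without the prime power hypothesis.

Symmetric designs with the parameters in (b) are known [7, 11]. Ionin and Kharaghani [8] obtained strongly regular graphs of this kind, including $(765,192,48,48)$, so for even $D$ I claim only the decomposition. For odd $D\ge3$, beginning with $(12285,3072,768,768)$, I know of no earlier construction of the graphs.

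## 2. Spectral preliminaries

We use the following standard facts [1]. We have $r>0$, $t>1$, $\mu>0$, and

$$\lambda-\mu=r-t,\qquad k=\mu+rt,\qquad \mu v=(k-r)(k+t)=\big(\mu+r(t-1)\big)\big(\mu+t(r+1)\big).\tag{3}$$

Either $r$ and $t$ are integers, or they equal $(\sqrt v\mp1)/2$ with $v$ a nonsquare. In the latter case $r^2$ and $t^2$ are irrational.

Put $c=|C|$ and $e=k-K$. Every vertex of $\Delta$ has $e$ neighbours in $C$, and $e\ge1$ because $\Gamma$ is connected. Following Haemers and Higman [5], write the adjacency matrix of $\Gamma$ as

$$M=\begin{pmatrix}A&N\\N^{\mathsf T}&B\end{pmatrix},$$

where $A$ belongs to $\Delta$. The identity $M^2=(r-t)M+rtI+\mu J$ gives

$$NN^{\mathsf T}=(rI-A)(tI+A)+\mu J,\qquad N^{\mathsf T}A+BN^{\mathsf T}=(r-t)N^{\mathsf T}+\mu J.\tag{4}$$

Let $\alpha_1,\dots,\alpha_{V-1}$ be the eigenvalues of $A$ on $\mathbf 1^\perp$. By (4) they lie in $[-t,r]$. Call $\alpha_i$ *interior* if $-t<\alpha_i<r$, and define the sum of nonnegative terms

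$$S=\sum_i(r-\alpha_i)(t+\alpha_i).$$

For arbitrary $C$ the $\alpha_i$ are not determined by the parameters of $\Gamma$. The next lemma replaces the exact spectrum used in [3].

**Lemma 4.**

1. At most $c-1$ of the $\alpha_i$ are interior.
2. $\dfrac{K-r}{V}\le\dfrac{\mu}{\mu+t(r+1)}$ and $\dfrac{\mu}{\mu+r(t-1)}\le\dfrac{K+t}{V}$.
3. $S<t(r+1)Vc/v$.
4. Fewer than $v(r+1)/(r+t)$ of the $\alpha_i$ differ from $r$. Fewer than $vt/(r+t)$ differ from $-t$.
5. Every interior eigenvalue equals $r-t$ if $C$ is a coclique, and $r-t+1$ if $C$ is a clique.

*Proof.* (1) By (4), $\mathbf 1$ is an eigenvector of $NN^{\mathsf T}$. Its eigenvalue is positive since $N^{\mathsf T}\mathbf 1\ne0$. So the number of interior eigenvalues is $\operatorname{rank}(NN^{\mathsf T})-1\le c-1$.

(2) Put

$$p=\frac{k-r}{v}=\frac{\mu}{\mu+t(r+1)},\qquad p'=\frac{k+t}{v}=\frac{\mu}{\mu+r(t-1)}.$$

The matrices $E=rI-M+pJ$ and $E'=tI+M-p'J$ have only the eigenvalues $0$ and $r+t$. Evaluating their quadratic forms at the indicator vector of $\Delta$ gives the two inequalities.

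(3) Since $\sum\alpha_i=-K$ and $\sum\alpha_i^2=K(V-K)$,

$$S=(V-1)rt-(r-t)K-\sum\alpha_i^2=Vt(r+1)-(K+t)(V-K+r).\tag{5}$$

Part 2 gives $(K+t)(V-K+r)\ge V^2p'(1-p)=V^2t(r+1)/v$. Equality would force $(r+t)/V=p'-p=(r+t)/v$, which is false. Substituting in (5) proves the claim.

(4) Taking traces, $\operatorname{rank}E=v(r+p)/(r+t)$ and $\operatorname{rank}E'=v(t-p')/(r+t)$, where $p<1$ and $p'>0$. On vectors supported on $\Delta$ with sum zero, the two quadratic forms are those of $rI-A$ and $tI+A$. Restriction does not increase rank.

(5) Let $Aw=\alpha w$ with $0\neq w\perp\mathbf 1$ and $\alpha$ interior, and put $y=N^{\mathsf T}w$. By (4), $y\ne0$ and $By=(r-t-\alpha)y$. Also $y\perp\mathbf 1$, since $N\mathbf 1=e\mathbf 1$. On $\mathbf 1^\perp$, the matrix $B$ acts as $0$ for a coclique and as $-1$ for a clique. ∎

We next recall the linear algebra of a proper DDG [6]. We have

$$A^2=(K-\lambda_1)I+(\lambda_1-\lambda_2)(I_m\otimes J_n)+\lambda_2J.$$

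Write $\mathbf 1^\perp=U\oplus W$, where vectors in $U$ sum to zero on each class and vectors in $W$ are constant on each class. Then $\dim U=m(n-1)$ and $\dim W=m-1$. The matrix $A^2$ acts as $\theta^2$ on $U$ and as $\rho^2$ on $W$, where $\theta,\rho\ge0$ and

$$\theta^2=K-\lambda_1,\qquad \rho^2-\theta^2=n(\lambda_1-\lambda_2)\ne0.\tag{6}$$

Hence $A$ preserves $U$ and $W$. So the classes form an equitable partition, with a symmetric quotient matrix $R$.

Put $b=\operatorname{tr}(R)/m$, so that $0\le b\le n-1$. The trace of $A$ on $U$ is $-mb$. If $\theta>0$, the multiplicities of $\pm\theta$ on $U$ are therefore

$$f_\pm=\frac m2\Big(n-1\mp\frac b\theta\Big).\tag{7}$$

In particular $f_-\ge m(n-1)/2$, and $f_+>0$ whenever $\theta>1$.

Suppose that $A$ acts on $W$ as a scalar $\sigma$. Then $R=\sigma I+aJ$ with integers $\sigma$ and $0\le a\le n$, and

$$b=a+\sigma,\qquad K=am+\sigma,\qquad (m-1)\,a(n-a)+b(n-b)=\theta^2(n-1).\tag{8}$$

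The last identity follows from $\sum_jR_{ij}=K$ and $\sum_jR_{ij}^2=K+(n-1)\lambda_1$.

**Lemma 5.** If $\theta=r=t$, then $(\Gamma,C)$ is standard. If $(\Gamma,C)$ is not standard and $c\le v/3$, then $r$ and $t$ are integers and one of the following holds:

- **Type I:** $\theta=r<t$, the matrix $A$ acts as $-t$ on $W$, and $n\ge a\ge t$.
- **Type II:** $\theta=t<r$.

*Proof.* If $\theta=r=t$, then $\lambda=\mu$, and (4) shows that $N^{\mathsf T}$ vanishes on $U$. So rows of $N$ from the same class are equal.

Now let the pair be nonstandard with $c\le v/3$, that is, $c\le V/2$. If $\theta\notin\{r,t\}$, all eigenvalues on $U$ are interior. Lemma 4(1) then gives $c>m(n-1)\ge V/2$, a contradiction. So $\theta\in\{r,t\}$. Since $\theta^2$ is an integer, $r$ and $t$ are integers. By the first paragraph, $r\ne t$.

If $\theta=t\ge2$, then $f_+>0$. So $t$ is an eigenvalue on $U$, and $t<r$.

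If $\theta=r$, then $-r$ is an eigenvalue on $U$. So $r<t$ and $-r$ is interior. By (6), $\rho\ne r$. If also $\rho\ne t$, then all eigenvalues on $W$ are interior, and $c\ge f_-+m>V/2$. Hence $\rho=t$. Since $t>r$, the matrix $A$ acts as $-t$ on $W$. Finally, $a-t=b\ge0$. ∎

## 3. Proof of Theorem 1

We first record two facts about Type II. The eigenvalues on $U$ contribute

$$2t(r-t)f_+\ \ge\ m(n-1)(r-t)(t-1)\tag{9}$$

to $S$. Also, if $\rho>t$, then $-\rho$ is not an eigenvalue. So $A$ acts as $\rho$ on $W$, and (8) applies with $\sigma=\rho$. Thus

$$\rho>t\quad\Longrightarrow\quad \rho\le r\ \text{ and }\ \rho\le b\le n-1.\tag{10}$$

### Part (b)

Let the pair be nonstandard with $c\le v/3$. Then $v\le3V/2$ and $S<t(r+1)V/3$.

**Type I.** Since $n\ge t$, we have $m(n-1)\ge V(t-1)/t$. No eigenvalue on $U$ equals $-t$, so Lemma 4(4) gives $2(t-1)(r+t)<3t^2$. For $t\ge4$ this implies $r<t/2+2$.

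Moreover $S\ge2r(t-r)f_-\ge m(n-1)r(t-r)$, so

$$3(t-1)(t-r)<t^2(1+1/r).$$

Suppose $t\ge25$. If $r\le4$, this gives $3(t-1)(t-4)<2t^2$. If $r\ge5$, it gives $5(t-1)(t-4)<4t^2$. Both are false for $t\ge25$. Hence $r<t\le24$.

**Type II.** Here $r\ge3$ and $V\ge2v/3>2rt/3>r$. We claim that

$$S\ge V(t-1)(r-t-1).\tag{11}$$

If $\rho<t$, then $\alpha_i^2\le t^2$ for all $i$. With $K\le V-1$, (5) gives $S\ge(V-1)(t-1)(r-t)$. This implies (11) because $V>r$.

If $\rho>t$, then by (10) and $m-1\ge m/2$, the eigenvalues on $W$ contribute

$$(m-1)(r-\rho)(t+\rho)\ \ge\ m(t-1)(r-\rho)\ \ge\ m(t-1)(r-t-n)$$

to $S$. Adding (9) gives (11).

From (11) we get $3(t-1)(r-t-1)<t(r+1)$, that is,

$$r(2t-3)<3t^2+t-3.\tag{12}$$

Next, at least $Vr/(r+1)$ of the $\alpha_i$ differ from $r$. Indeed, if $\rho\ne r$, then all $V-1$ of them do, and $V\ge r+1$. If $\rho=r$, then $m(n-1)$ of them do, and $n\ge r+1$ by (10).

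Lemma 4(4) now gives $2r(r+t)<3(r+1)^2$, so $r\ge2t-6$. Substituting in (12) gives $t^2-19t+21<0$, so $t\le17$. For $2\le t\le17$ we have $3t^2+t-3<29(2t-3)$. Hence $r\le28$.

In both types, $\mu$ divides $rt(r+1)(t-1)$ by (3), so $v$ is bounded. ∎

### Part (a)

Let the pair be nonstandard with $c\le v/4$, that is, $c\le V/3$.

**Type I is impossible.** If $n\ge3$, then $c>f_-\ge m(n-1)/2\ge V/3$. If $n=2$, then $a=t=2$ and $b=0$, contradicting (8).

So we have Type II.

*Step 1: basic constraints.* Since $f_+<c\le V/3$, (7) gives

$$t(n-3)<3b.\tag{13}$$

Suppose $\rho\ne r$. As $\rho\ne\theta=t$, all eigenvalues on $W$ are interior, so $f_++m\le V/3$. This says $3b\ge t(n+3)$. Since $b\le n-1$, it forces $t=2$ and $n\ge9$. Then (6) and $\rho^2\ge0$ force $\rho>2$.

So $\rho>t$ in every case, and **$\rho=r$ unless $t=2$ and $n\ge9$**. In particular, (8) applies with $\sigma=\rho$.

If $n=\rho+1$, then (10) gives $b=n-1$ and $a=0$, and (8) gives $t=1$, which is false. Hence

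$$n\ge\rho+2\ge t+3,\qquad n\mid\rho^2-t^2.\tag{14}$$

*Step 2: $t\le3$ and $r\le5$.* From (13) and $b\le n-1$ we get $(t-3)(n-3)<6$. So $t\le4$ by (14). If $t=4$, then $(\rho,n)$ is $(5,7)$, $(5,8)$ or $(6,8)$, and none of these satisfies $n\mid\rho^2-16$. Thus $t\in\{2,3\}$.

By (9) and Lemma 4(3),

$$4(r-t)(t-1)\,\frac{n-1}{n}<t(r+1).$$

If $\rho=r$, then $n\ge r+2$, so $4(r-t)(t-1)<t(r+2)$. Otherwise $t=2$ and $n\ge9$, so $16(r-2)<9(r+1)$. In every case $\rho\le r\le5$.

*Step 3: $t=3$.* Here $\rho=r$. By (14), $(r,n)$ is $(4,7)$, $(5,8)$ or $(5,16)$. By (13), $b\in\{n-1,n-2\}$. By (8), with $a=b-r$, the last column below must be $m-1$ times the middle column.

| $(r,n,b)$ | $a(n-a)$ | $9(n-1)-b(n-b)$ |
|---|---|---|
| $(4,7,6)$ | 10 | 48 |
| $(4,7,5)$ | 6 | 44 |
| $(5,8,7)$ | 12 | 56 |
| $(5,8,6)$ | 7 | 51 |
| $(5,16,15)$ | 60 | 120 |
| $(5,16,14)$ | 63 | 107 |

Only $(5,16,15)$ survives, with $m=3$, $V=48$ and $K=35$. Lemma 4(2) gives $\mu\ge30$. The function $v=(\mu+10)(\mu+18)/\mu$ is increasing for $\mu\ge30$ and equals $64$ at $\mu=30$. Since $v\le4V/3=64$, we obtain $(64,45,32,30)$.

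*Step 4: $t=2$.* By (14), either $n=\rho+2$ or $(\rho,n)\in\{(4,12),(5,21)\}$. By (8), the concave function

$$g(b)=(b-\rho)(n-b+\rho)+b(n-b)$$

must satisfy $g(b)\le4(n-1)$.

- For $(4,12)$, (13) gives $7\le b\le11$. But $g(7)=62$ and $g(11)=46$ both exceed $44$.
- For $(5,21)$, (13) gives $13\le b\le20$. But $g(13)=208$ and $g(20)=110$ both exceed $80$.

Hence $n=\rho+2\le7$, and so $\rho=r$ and $a\in\{0,1\}$. Now (8) excludes $a=0$ and gives $m=4$ for $a=1$. Thus $V=4r+8$ and $K=r+4$.

Lemma 4(2) becomes $2\le\mu\le r(r+6)/(3r+2)$. So $(r,\mu,v)$ is one of

$$(3,2,25),\quad(4,2,36),\quad(5,2,49),\quad(5,3,40).$$

Only the first satisfies $v\le4V/3$, and it gives $(25,8,3,2)$.

In both surviving cases, (6) gives the stated $\lambda_1$ and $\lambda_2$. The average degree in $C$ is $k-Ve/c=c-1$, so $C$ is a clique.

*Step 5: both exceptions occur.* For the first, delete a row of the $5\times5$ grid and take the remaining rows as classes.

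For the second, let $O$ be a hyperoval in $\mathrm{PG}(2,4)$. Join two distinct vectors of $\mathbb F_4^3$ when the direction of their difference is not in $O$. This is the complement of a well-known $(64,18,2,6)$ graph [1], so it has parameters $(64,45,32,30)$.

Let $C$ be a $2$-dimensional subspace whose projective line misses $O$. Its cosets are cliques. The other three cosets form an equitable partition of $\Gamma-C$ with quotient matrix $5I+10J$. Define $U$ and $W$ from this partition.

Then $A$ acts as $5$ on $W$. The proof of Lemma 4 uses only the regularity of $\Gamma-C$, so the $45$ eigenvalues on $U$ lie in $\{5,3,-3\}$. Their squares sum to $35\cdot13-2\cdot25=45\cdot9$, so all of them are $\pm3$. Therefore $A^2=9I+I_3\otimes J_{16}+25J$, as required. ∎

### Part (c)

Let $C$ be a coclique. The partition $\{\Delta,C\}$ is equitable, with quotient eigenvalues $k$ and $-e$. Hence $e=t$, the numbers $r$ and $t$ are integers, and $c/V=t/k$. In particular, $C$ is a Hoffman coclique.

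If $k\ge3t$, then part (a) applies. So assume $k<3t$, which gives $r\le2$ by (3). By Lemma 4(5), every $\alpha_i$ lies in $\{r,\,r-t,\,-t\}$.

*Suppose $\theta\notin\{r,t\}$.* Then $A$ acts on $U$ as the interior eigenvalue $r-t$, so $c>m(n-1)\ge V/2$. Thus $k<2t$ and $r=1$. Now $\theta=t-1\ne1$, so $\theta\ge2$ and $f_+>0$. This is impossible, since $A$ is negative on $U$.

*Suppose $\theta=t$.* Then $f_+>0$, so $2\le t\le r\le2$. The pair is standard by Lemma 5.

*Suppose $\theta=r\ne t$.* Since $-r$ is an eigenvalue, $-r=r-t$. As $\rho\ne r$, the matrix $A$ acts as $-t$ on $W$. By (8), $k=K+t=am$ with $a\ge t$. Therefore

$$n\ \ge\ \frac{nt}{a}=c\ \ge\ 1+f_-\ \ge\ 1+\frac{m(n-1)}2\ \ge\ n.$$

So $m=2$, $a=t$ and $k=2t$. This forces $r=1$ and $t=2$. Hence $\Gamma$ is the unique $(9,4,1,2)$ graph, the $3\times3$ grid. Since $c=3$, the graph $\Delta$ is a hexagon. ∎

## 4. Proof of Theorem 2

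Since $\lambda=\mu$, we have $r=t$ and $k-\lambda=t^2$. Two vertices in one class share all their $e$ neighbours in $C$. So $\lambda_1=\lambda-e$, and $K-\lambda_1=t^2$.

Vertices in different classes have $\ell=\lambda-\lambda_2$ common neighbours in $C$, and $\ell<e$ because $\Delta$ is proper. Let $N_0$ consist of one row of $N$ from each class. Then

$$N_0N_0^{\mathsf T}=(e-\ell)I+\ell J$$

is positive definite. Hence $\operatorname{rank}N=m\le c$.

Suppose $c=m$. Ryser's theorem (see [9]) states that a square $(0,1)$-matrix satisfying this equation with $e>\ell$ also satisfies $N_0^{\mathsf T}N_0=(e-\ell)I+\ell J$. So each vertex of $C$ has $k-ne$ neighbours in $C$, and any two have $\lambda-n\ell$ common neighbours in $C$.

Conversely, suppose $C$ induces a $d$-regular graph in which any two vertices have $\lambda'$ common neighbours. Then

$$N^{\mathsf T}N=(k-d-\lambda+\lambda')I+(\lambda-\lambda')J,\qquad \lambda\ge\lambda'.$$

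This matrix is positive semidefinite of rank $m\ge2$, so the coefficient of $I$ is positive. It is therefore nonsingular, and $c=m$.

In this case $k=ne+d$. The partition $\{\Delta,C\}$ is equitable, with quotient eigenvalues $k$ and $d-e$. Hence $d-e=\pm t$. Finally, $\lambda=k-t^2$ and $\lambda v=k^2-(d-e)^2$ give (2). ∎

## 5. Proof of Theorem 3

We use the following immediate observation.

**Observation.** Let $\lambda=\mu$. Suppose the vertices outside $C$ split into $m\ge2$ classes of size $n\ge2$, and all vertices of a class have the same set of $e$ neighbours in $C$. Suppose also that the sets belonging to different classes meet in $\ell<e$ points. Then $\Gamma-C$ is a proper DDG with parameters $(mn,k-e,\lambda-e,\lambda-\ell;m,n)$, and $(\Gamma,C)$ is standard.

### Part (a)

Let $H$ be a Hadamard matrix of order $2t$ whose first row and column consist of ones. We use the classical twisted Kronecker square

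$$G_{(i,j),(i',j')}=H_{ij'}H_{i'j}.$$

The matrix $G$ is symmetric, has unit diagonal and satisfies $G^2=4t^2I$. Its row $(1,1)$ consists of ones. So the entries $-1$ define a strongly regular graph with parameters $(4t^2-1,2t^2,t^2,t^2)$ on the pairs other than $(1,1)$.

The set $C=\{(1,j):j\ne1\}$ is a coclique. For $i\ne1$, the neighbours of $(i,j)$ in $C$ are the $(1,j')$ with $H_{ij'}=-1$. This set has size $t$ and depends only on $i$. The sets for different $i$ meet in $t/2$ points. The Observation applies with $n=2t$, and $|C|=2t-1=vt/(k+t)$. ∎

### Part (b)

The construction combines the gluing of affine designs, due to Wallis [14] and Fon-Der-Flaass [2], with the use of balanced generalized weighing matrices in [7, 8]. A Hermitian form supplies the weights. This makes the adjacency relation symmetric and loopless in every dimension.

**The graph.** Let $F=\mathbb F_{x^2}$, with primitive element $\omega$. Since $q$ is odd and divides $x-1$, it is coprime to $x+1$. Hence

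$$\chi(\omega^j)=j\bmod(x+1),\qquad \psi(\omega^j)=j\bmod q$$

define a surjective homomorphism $(\chi,\psi):F^*\to\mathbb Z_{x+1}\times\mathbb Z_q$. It satisfies

$$\chi(z^x)=-\chi(z),\qquad\psi(z^x)=\psi(z),\qquad\chi(\mathbb F_x^*)=\{0\}.\tag{15}$$

Let $\Omega$ be the point set of $\mathrm{AG}(h,q)$. Index its $x$ parallel classes of hyperplanes by the nonzero $\delta\in\mathbb Z_{x+1}$, and label the hyperplanes in each class by $\mathbb Z_q$. Let $\varphi_\delta(u)$ be the label of the hyperplane of class $\delta$ through $u$.

Equip $F^D$ with the Hermitian form $\langle y,y'\rangle=\sum_j y_j(y'_j)^x$. Let $Y$ contain one nonzero vector from each $1$-dimensional subspace. The vertex set is $Y\times\mathbb Z_{x+1}\times\Omega$, which has the stated size $v$. Join $(y,i,u)$ to $(y',i',u')$ when

$$z:=\langle y,y'\rangle\ne0,\qquad\delta:=\chi(z)+i-i'\ne0,\qquad\varphi_\delta(u)+\varphi_{-\delta}(u')=\psi(z).$$

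Interchanging the two vertices replaces $(z,\delta)$ by $(z^x,-\delta)$, so the relation is symmetric by (15). There are no loops, since $\langle y,y\rangle\in\mathbb F_x$ forces $z=0$ or $\delta=0$.

**Counting neighbours.** Let $T\le F^D$ have dimension $w\ge1$. Let $C_T$ be the set of vertices whose first coordinate lies in $T$. Let $\xi_y$ be the restriction of $\langle y,\cdot\rangle$ to $T$.

*Claim.*

1. If $\xi_y\ne0$, then $(y,i,u)$ has $q^{h-1}x^{2w-1}$ neighbours in $C_T$.
2. Suppose $\xi_{y_1},\xi_{y_2}$ are linearly independent, or $\xi_{y_1}=\xi_{y_2}\ne0$ and $(i_1,u_1)\ne(i_2,u_2)$. Then $(y_1,i_1,u_1)$ and $(y_2,i_2,u_2)$ have $q^{h-2}x^{2w-2}(x-1)$ common neighbours in $C_T$.

*Proof.* For part 1, there are $x^{2w-2}$ choices of $y'$, then $x$ choices of $i'$, then $q^{h-1}$ choices of $u'$.

For part 2, let $z_1,\delta_1$ and $z_2,\delta_2$ be the quantities in the adjacency rule for the two given vertices. Call a pair $(y',i')$ with $y'\in Y\cap T$ *admissible* if all four are nonzero. For an admissible pair, $u'$ must lie on two prescribed hyperplanes. If $\delta_1\ne\delta_2$, there are $q^{h-2}$ choices. If $\delta_1=\delta_2=\delta$, there are $q^{h-1}$ choices when

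$$\psi(z_1/z_2)=\varphi_\delta(u_1)-\varphi_\delta(u_2),\tag{16}$$

and none otherwise. There are three cases.

*Case $\xi_{y_1}=\xi_{y_2}$ and $i_1\ne i_2$.* There are $x^{2w-2}(x-1)$ admissible pairs, and all have $\delta_1\ne\delta_2$.

*Case $\xi_{y_1}=\xi_{y_2}$, $i_1=i_2$ and $u_1\ne u_2$.* For each of the $x^{2w-2}$ choices of $y'$, every nonzero $\delta$ occurs once. Condition (16) holds for $(x-1)/q$ of them, since this is the number of hyperplanes through two points. Each contributes $q^{h-1}$.

*Case $\xi_{y_1},\xi_{y_2}$ independent.* Each $\zeta\in F^*$ equals $z_1/z_2$ for exactly $x^{2w-4}$ choices of $y'$, and $\delta_1-\delta_2=\chi(\zeta)+i_1-i_2$. This difference vanishes for $x-1$ values of $\zeta$, each allowing $x$ choices of $i'$. The other $x(x-1)$ values each allow $x-1$ choices. In total there are $x^{2w-2}(x-1)$ admissible pairs.

Since $\psi$ is equidistributed on each fibre of $\chi$, for each fixed $\delta$ a fraction $1/q$ of the pairs with $\delta_1=\delta_2=\delta$ satisfy (16). So admissible pairs contribute $q^{h-2}$ on average. This proves the Claim. ∎

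Taking $T=F^D$ shows that the graph is strongly regular with the stated $k$ and $\lambda=\mu$. It is primitive since $0<\mu<k$, and $t^2=k-\lambda=q^{2h-2}x^{2D-2}$.

**The decomposition.** The form has Witt index $\lfloor D/2\rfloor$, so there is a totally isotropic subspace $L$ of dimension $l$. Put $T=L^\perp\supseteq L$ and $C=C_T$. Then $C$ has the stated size.

Choose $Y$ as follows. Pick one nonzero element in each $1$-dimensional subspace of $F^D/L$, and put all vectors of these cosets into $Y$. Choose representatives inside $L$ arbitrarily.

The map $y\mapsto\xi_y$ is linear with kernel $T^\perp=L$. Hence, for $y_1,y_2\in Y\setminus T$, the maps $\xi_{y_1}$ and $\xi_{y_2}$ are nonzero. They are equal if $y_1-y_2\in L$ and independent otherwise.

Partition the vertices outside $C$ into the classes $(y+L)\times\{i\}\times\{u\}$, of size $x^{2l}$. Vertices of one class have the same neighbours in $C$. By the Claim with $w=D-l$, the Observation applies with

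$$e=q^{h-1}x^{2w-1}\ >\ \ell=q^{h-2}x^{2w-2}(x-1).$$

If $D=2l$, then $T=L$, so $C$ is a coclique. It is a Hoffman coclique by the first paragraph of the proof of Theorem 1(c). Finally, $q\mid t$ while $q$ is coprime to $n=x^D$, so $t\nmid n$. ∎

## 6. Scope of the results

Take a strongly regular graph with parameters $(4j^2,\,2j^2-j,\,j^2-j,\,j^2-j)$ and adjacency matrix $B$. Such graphs exist whenever $j\ge2$ is a power of two [1]. Let $H_4$ be a symmetric Hadamard matrix of order $4$ with unit diagonal and constant row sums. Then

$$J-2M=H_4\otimes(J-2B)$$

defines a strongly regular graph with $\lambda=\mu$, whose vertices fall into four blocks.

- Take $H_4=2I-J$ and let $C$ be one block. The neighbourhoods in $C$ are the rows of $J-B$, each occurring three times. This is a standard pair with $|C|=m=v/4$, $n=3$ and $d=2j^2-j$. So (2) is realized by infinitely many sets $C$ that are neither cliques nor cocliques.
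- Take $H_4=J-2Q$, where $Q$ is the adjacency matrix of a perfect matching. Two unmatched blocks induce a proper DDG with matrix $J_2\otimes B$, so $K=\lambda_1$. By Theorem 2 this pair is not standard. So the constant $1/3$ in Theorem 1(b) cannot be replaced by $1/2$.

I have not determined the best constant in Theorem 1(b), nor listed its exceptions with $v/4<|C|\le v/3$. The remaining case $(259,216,180,180)$ discussed in [3] is not settled here.

## References

1. A. E. Brouwer, H. Van Maldeghem, *Strongly Regular Graphs*, Cambridge University Press, 2022.
2. D. G. Fon-Der-Flaass, New prolific constructions of strongly regular graphs, *Adv. Geom.* 2 (2002), 301–306.
3. A. L. Gavrilyuk, V. V. Kabanov, Strongly regular graphs decomposable into a divisible design graph and a Hoffman coclique, arXiv:2306.08369; *Des. Codes Cryptogr.* 92 (2024).
4. A. L. Gavrilyuk, V. V. Kabanov, Strongly regular graphs decomposable into a divisible design graph and a Delsarte clique, *Des. Codes Cryptogr.* 93 (2025), 2177–2189.
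5. W. H. Haemers, D. G. Higman, Strongly regular graphs with strongly regular decomposition, *Linear Algebra Appl.* 114–115 (1989), 379–398.
6. W. H. Haemers, H. Kharaghani, M. Meulenberg, Divisible design graphs, *J. Combin. Theory Ser. A* 118 (2011), 978–992.
7. Y. J. Ionin, Building symmetric designs with building sets, *Des. Codes Cryptogr.* 17 (1999), 159–175.
8. Y. J. Ionin, H. Kharaghani, New families of strongly regular graphs, *J. Combin. Des.* 11 (2003), 208–217.
9. Y. J. Ionin, M. S. Shrikhande, *Combinatorics of Symmetric Designs*, Cambridge University Press, 2006.
10. K. Ishizuka, H. Kharaghani, Auxiliary matrices and decompositions of affine divisible design graphs, arXiv:2611.36235.
11. D. Jungnickel, A. Pott, A new class of symmetric $(v,k,\lambda)$-designs, *Des. Codes Cryptogr.* 4 (1994), 319–325.
12. V. V. Kabanov, A new construction of strongly regular graphs with parameters of the complement symplectic graph, *Electron. J. Combin.* 30(1) (2023), P1.25.
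13. V. V. Kabanov, Construction of divisible design graphs using affine designs, arXiv:2502.12503.
14. W. D. Wallis, Construction of strongly regular graphs using affine designs, *Bull. Austral. Math. Soc.* 4 (1971), 41–49.
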